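\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\def\Om{\Omega}
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\H{\mathcal{H}}
\def\HH{\mathcal{H}^{d-1}}
\def\Div{\textup{div}\,}
\def\supp{\textup{spt}\,}
\def\dist{\textup{dist}}
\def\tr{\textup{tr}}
\def\Lip{\textup{Lip}}
\def\tF{\widetilde F}

\begin{document}

\title{Sobolev calibrations and sharp exceptional sets\\ for anisotropic total variations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the subdifferential of an elliptic anisotropic total variation in $\R^d$, for every $d\ge2$. We prove that a Lipschitz subgradient at $u$ is locally the divergence of a calibrating field of class $W^{1,2+\e}$. As a consequence, the singular points of all the level surfaces of $u$, taken together, form a set of dimension less than $d-2$. We then show that \emph{every} calibrating field with Lipschitz divergence has a Lebesgue value, determined by the normal to the level surface, at $\H^{d-2}$-almost every point of the support of $Du$. On a single level surface the exceptional set has dimension at most $d-3$, and we find exactly which Hausdorff measures must vanish on it. If the divergence is only in $L^p$, $p\ge d$, the bound is $d-2+1/p$. These three statements on Lebesgue points are optimal for all $d\ge4$.
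\end{abstract}

\section{Introduction}

This paper is about the regularity of the vector fields which represent the subdifferential of an anisotropic total variation. It carries to all dimensions a study made by Chambolle, Goldman and Novaga \cite{CGN}, whose results are complete for $d\le3$.

Let $\Om\subset\R^d$, $d\ge2$, be a bounded Lipschitz open set, and let
\[
J(u)\ :=\ \int_\Om F(Du),
\]
where $F$ is positively one-homogeneous, smooth and elliptic, but not necessarily even. We regard $J$ as a convex function on $L^{d/(d-1)}(\Om)$. Each $g\in\partial J(u)\subset L^d(\Om)$ can be written $g=-\Div z$, where the field $z$ takes its values in the Wulff shape of $F$ and satisfies $z\cdot Du=F(Du)$ in the weak sense of Anzellotti \cite{Anz}. Such a field is called a calibration of $u$. The level sets $E$ of $u$ are then local minimizers of
\begin{equation}\label{geom}
E\mapsto\int_{\partial^*E}F(\nu^E)\,d\HH-\int_Eg\,dx,
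\end{equation}
and formally
\begin{equation}\label{point}
z(x)=\nabla F(\nu^E(x))\qquad\text{for }x\in\partial E .
\end{equation}
A calibration is merely a bounded measurable field, and away from $S:=\supp(Du)$ it is far from unique. This leaves two problems:
\begin{itemize}
\item how regular is the best calibration?
\item for an arbitrary calibration, how large can the subset of $S$ be on which \eqref{point} fails?
\end{itemize}

It is proved in \cite{CGN} that a Lebesgue point of $z$ lying on $\partial E$ belongs to the reduced boundary and satisfies \eqref{point}, and that for $d\le3$ every point of the reduced boundary is a Lebesgue point. For $d\ge4$ that paper only obtains the convergence of the averages of $z$ along a subsequence of radii, $\HH$-a.e.\ on a given level surface. Leonardi and Saracco \cite{LS} later showed that the Liouville property behind the low dimensional result is false for $d\ge4$.

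By the first result of \cite{CGN} just quoted, the regularity of calibrations is limited by that of the level surfaces. Anisotropic minimizers can be singular already in $\R^4$ \cite{Morgan}, so continuous calibrations, whose existence for the area is discussed in \cite{BC}, cannot be expected. The singular set of one minimizer is $\H^{d-3}$-negligible \cite{ASS}, but $u$ has in general uncountably many level surfaces. For the area functional the union of their singular sets has dimension at most $d-8$ \cite{CMS}. The proof uses the monotonicity formula, which has no anisotropic counterpart. In perfect plasticity the dual field is known to belong to $W^{1,2}_{loc}$ (see \cite{FS}), but under a safe load condition, which excludes precisely the existence of a nontrivial calibrated function.

\smallskip

Our results are the following. Assume first that $g$ is locally Lipschitz; this includes the functions of least gradient, for which $g=0$.
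\begin{itemize}
\item Locally, $u$ has a calibration of class $W^{1,2+\e}$ with the same divergence, where $\e=\e(d,F)>0$ (Theorem~\ref{thSob}). The union of the singular sets of all the level surfaces has dimension at most $d-2-\e$ (Corollary~\ref{corSing}).
\item For every calibration $z$, $\H^{d-2}$-almost every point of $S$ is a Lebesgue point and satisfies \eqref{point} (Theorem~\ref{thSupp}).
\item On one level surface the non-Lebesgue points are $\H^h$-negligible as soon as $\int_0^1h(r)r^{2-d}dr<\infty$ (Theorem~\ref{thOne}).
\end{itemize}
If we only know that $g\in L^p$ with $p\ge d$, the non-Lebesgue points on one level surface have dimension at most $d-2+1/p$. For $d\ge4$, neither the measure $\H^{d-2}$, nor the integral test, nor the exponent $d-2+1/p$ can be improved, whatever the anisotropy (Theorem~\ref{thEx}).

The main step is an a priori estimate: the unit normal of \emph{any} solution of the anisotropic minimal surface equation in $B_1$ is bounded in $W^{1,2+\e}(B_{1/2})$ by a constant which does not depend on the solution (Theorem~\ref{thGraph}).

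Unlike \cite{CGN}, we do not let $F$ depend on $x$. We do not know whether $\e$ can be taken independent of $F$.

\section{Preliminaries}

\subsection{BV functions and Hausdorff measures}
We use the notation of \cite{AFP}. For a set $E$ of locally finite perimeter, $\partial^*E$ is the reduced boundary, $\nu^E$ is the inward normal, and $\partial E:=\supp|D\chi_E|$. The \emph{level sets} of $u$ are the sets $\{u>s\}$ and $\{u\ge s\}$, $s\in\R$. We write $x=(x',x_d)$, and $D_r$ is the ball of radius $r$ centered at $0$ in $\R^{d-1}$. We let $\|g\|_{C^{0,1}}:=\sup|g|+\Lip(g)$. The set of points which are not Lebesgue points of a field $z$ is denoted by $N_z$.

A \emph{gauge} is a continuous nondecreasing function $h:(0,\infty)\to(0,\infty)$ such that $h(0^+)=0$ and $h(r)/r^{d-1}$ is nonincreasing. The associated Hausdorff measure is $\H^h$, and $\dim$ stands for the Hausdorff dimension. A set of negative dimension is understood to be empty.

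\subsection{Anisotropies}
Throughout, $F:\R^d\to[0,\infty)$ is positively one-homogeneous, it is positive and $C^\infty$ outside the origin, and $F-\delta_0|\cdot|$ is convex for some $\delta_0>0$. We call such a function an \emph{anisotropy}. Its Wulff shape is
\[
W:=\{w\in\R^d:\ w\cdot p\le F(p)\ \ \forall p\in\R^d\}.
\]
The map $\nabla F$ is injective on the unit sphere. For $|\nu|=1$ and $w\in W$ we have $w\cdot(\nu+q)\le F(\nu)+\nabla F(\nu)\cdot q+C|q|^2$ for all $q$, and optimizing in $q$ gives
\begin{equation}\label{coerc}
F(\nu)-w\cdot\nu\ \ge\ c\,|w-\nabla F(\nu)|^2 .
\end{equation}
On the other hand $W$ contains the ball of radius $\delta_0$ centered at $\nabla F(e_d)-\delta_0e_d$, so that
\begin{equation}\label{inball}
|\xi|^2\le-2\delta_0\,\xi_d\quad\Longrightarrow\quad\nabla F(e_d)+\xi\in W .
\end{equation}

We fix an anisotropy $\tF$ on $\R^{d+1}$ with $\tF(p,0)=F(p)$. To obtain one, let $k$ be a regularized maximum of $F^2$ and $\frac12+\tau|p|^2$, with $\tau>0$ small. Then $k$ is smooth, $D^2k>0$, $k(0)<1$ and $\{k\le1\}=\{F\le1\}$. We take for $\tF$ the Minkowski functional of $\{(p,t):k(p)+t^2\le1\}$.

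\subsection{Calibrated sets}
For $u\in BV_{loc}(\Om)$ and $z\in L^\infty(\Om;\R^d)$ with $\Div z\in L^d_{loc}(\Om)$, Anzellotti's pairing is the measure $[z,Du]:=\Div(uz)-u\,\Div z$. If $z\in W$ a.e., then $[z,Du]\le F(Du)$.

\begin{definition}
The field $z$ \emph{calibrates} $u$ if $z\in W$ a.e.\ and $[z,Du]=F(Du)$. It calibrates a set $E$ if it calibrates $\chi_E$. We always write $g:=-\Div z$.
\end{definition}

A calibrated set minimizes \eqref{geom} with respect to compactly supported perturbations. We collect what we need from \cite[Section 3]{CGN}.

\begin{proposition}[\cite{CGN}]\label{known}
\ 
\begin{enumerate}
\item[(a)] If $z$ calibrates $u$, it calibrates all the level sets of $u$, and $S=\supp(Du)$ is the union of their boundaries.
\item[(b)] If $z$ calibrates $E$, then $\HH(\partial E\setminus\partial^*E)=0$ and
\[
c\,r^{d-1}\le\HH(\partial^*E\cap B_r(x))\le C\,r^{d-1}
\]
for $x\in\partial E$ and small $r$, locally uniformly in $x$ and uniformly in $E$.
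\item[(c)] Let $z_j$ calibrate $E_j$, with $g_j$ bounded in $L^\infty$. Along a subsequence, $E_j\to E$ in $L^1_{loc}$, $\partial E_j\to\partial E$ in the Kuratowski sense, and $z_j$ converges weakly-$*$ to a calibration of $E$.
\item[(d)] If $z$ calibrates $E$ and $x\in\partial E\setminus N_z$, then $x\in\partial^*E$ and \eqref{point} holds.
\end{enumerate}
\end{proposition}

By (b), the $r$-neighborhood of $\partial E$ has locally volume at most $Cr$. We also use the $\e$-regularity theorem for almost minimizers of elliptic integrands (see \cite{Bombieri,DS}, and \cite{DPM} for a formulation with sets and non-even integrands). Combined with the Schauder estimates, it reads as follows, with $\alpha\in(0,1)$ fixed.

\begin{proposition}\label{epsreg}
Let $z_j$ calibrate $E_j$, with $g_j$ bounded in $C^{0,1}$. Assume that $E_j\to E$ in $L^1_{loc}$ and that $x\in\partial^*E$. Then, in a fixed cylinder around $x$ with axis $\nu^E(x)$, the set $E$ and the sets $E_j$ with $j$ large are epigraphs of functions which are bounded in $C^{2,\alpha}$ and converge in $C^2$.
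\end{proposition}

In particular, when $g$ is Lipschitz, $\partial^*E$ is a $C^{2,\alpha}$ hypersurface, relatively open in $\partial E$. Moreover, if some blow-up of $E$ at $x$ contains $0$ in its reduced boundary, then $x\in\partial^*E$.

\section{Regularity of calibrations}

\subsection{A single level surface}

A small translation of a calibrated set has almost minimal energy, and is therefore almost calibrated. The next lemma quantifies this.

\begin{lemma}\label{lemtrans}
Let $z$ calibrate $E$ and let $U\subset\subset\Om$ be open. Set $\beta:=2$ if $g$ is locally Lipschitz, and $\beta:=1-1/p$ if $g\in L^p_{loc}$, $d\le p\le\infty$. Then, for small $r$,
\begin{equation}\label{trans}
\int_{\partial^*E\cap U}\frac1{|B_r|}\int_{B_r(x)}|z(y)-\nabla F(\nu^E(x))|^2\,dy\,d\HH(x)\ \le\ Cr^\beta ,
\end{equation}
where $C$ and the bound on $r$ do not depend on $E$.
\end{lemma}

\begin{proof}
Take $\eta\in C_c^\infty(\Om;[0,1])$ with $\eta=1$ in $U$, and let $K:=\supp\eta$, $\nu:=\nu^E$. For $|a|<r$ let $E_a$ be the image of $E$ under the diffeomorphism $x\mapsto x+\eta(x)a$. Its cofactor matrix sends $\nu$ to
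\[
\nu_a:=\nu+(a\cdot\nabla\eta)\nu-(a\cdot\nu)\nabla\eta ,
\]
which is affine in $a$. Hence
\[
P(a):=\int_KF(D\chi_{E_a})=\int_{\partial^*E\cap K}F(\nu_a)\,d\HH
\]
satisfies $P(a)+P(-a)-2P(0)\le Cr^2$.

Let $G(a):=\int g(\chi_{E_a}-\chi_E)\,dx$. We claim that $|G(a)+G(-a)|\le Cr^\beta$. For $g\in L^p_{loc}$ this is H\"older's inequality, since $|E_a\triangle E|\le Cr$. For $g$ Lipschitz it follows from the formula
\[
G(a)=-\int_0^1\int_{\partial^*E}g(x+t\eta(x)a)\,\eta(x)\,a\cdot\nu\,d\HH dt,
\]
in which we used $a\cdot\nu_{ta}=a\cdot\nu$.

Let now $z_\tau$, $g_\tau$ be mollifications of $z$, $g$. Since $z_\tau\in W$, the quantity
\[
\Delta_\tau(a):=\int_K\big(F(D\chi_{E_a})-z_\tau\cdot D\chi_{E_a}\big)
\]
is the integral of a nonnegative measure. As $z$ calibrates $E$, we have $\Delta_\tau(0)\to0$ when $\tau\to0$. An integration by parts gives
\[
\Delta_\tau(a)-\Delta_\tau(0)=P(a)-P(0)-\int g_\tau(\chi_{E_a}-\chi_E)\,dx .
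\]
Adding the same identity for $-a$, we find $\Delta_\tau(a)\le Cr^\beta+o(1)$ as $\tau\to0$, uniformly for $|a|<r$. In $U$ the diffeomorphism is a translation, so by \eqref{coerc}
\[
\Delta_\tau(a)\ \ge\ c\int_{\partial^*E\cap U}|z_\tau(x+a)-\nabla F(\nu(x))|^2\,d\HH(x).
\]
We average over $a\in B_r$ and let $\tau\to0$.
\end{proof}

\begin{theorem}\label{thOne}
Let $z$ calibrate $E$.
\begin{enumerate}
\item[(i)] If $g\in L^p_{loc}$ with $d\le p\le\infty$, then $\dim(N_z\cap\partial E)\le d-2+1/p$.
\item[(ii)] If $g$ is locally Lipschitz, then $\H^h(N_z\cap\partial E)=0$ for every gauge $h$ with
\begin{equation}\label{test}
\int_0^1h(r)\,r^{2-d}\,dr<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\omega(x,r):=\min_{w\in\R^d}|B_r|^{-1}\int_{B_r(x)}|z-w|^2dy$ and $r_k:=2^{-k}$, and fix a compact set $K\subset\Om$. If $\omega(x,r)\ge\lambda$, then $\omega(y,2r)\ge2^{-d}\lambda$ for every $y\in B_r(x)$. We apply \eqref{trans} with radius $2r$, and the lower density bound around each point of a maximal $2r$-separated subset of
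\[
\{x\in\partial E\cap K:\ \omega(x,r)\ge\lambda\}.
\]
We find that this set is covered by $C\lambda^{-1}r^{\beta+1-d}$ balls of radius $2r$.

(i) Take $r=r_k$ and $\lambda=k^{-4}$. Outside a set of dimension at most $d-1-\beta$, the points of $\partial E\cap K$ satisfy $\omega(x,r_k)<k^{-4}$ for all large $k$. At such a point the averages of $z$ on $B_{r_k}(x)$ form a Cauchy sequence, and $x\notin N_z$.

(ii) Condition \eqref{test} means that $\sum_kh(r_k)r_k^{3-d}<\infty$. Using the covering above for each fixed $\lambda>0$, we see that $\omega(x,r_k)\to0$ for $\H^h$-a.e.\ $x\in\partial E\cap K$. Fix such a point. Any subsequence has a further subsequence along which $z(x+r_k\,\cdot)$ converges in $L^2(B_1)$ to a constant $w$, and $(E-x)/r_k$ converges to a set $E_\infty$ with $0\in\partial E_\infty$, calibrated by $w$ in $B_1$. By \eqref{coerc}, $\nabla F(\nu^{E_\infty})=w$ a.e.\ on $\partial^*E_\infty\cap B_1$, so that $E_\infty$ is a half-space in $B_1$. By Proposition~\ref{epsreg}, $x\in\partial^*E$, and then $w=\nabla F(\nu^E(x))$. This value does not depend on the subsequence, hence $x\notin N_z$.
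\end{proof}

Together with Proposition~\ref{known}(d), the choice $h(r)=r^{d-2}$ recovers a weak form of the theorem of \cite{ASS}, which is all we shall need: for $d\ge3$ and $g$ locally Lipschitz,
\begin{equation}\label{weakASS}
\H^{d-2}(\partial E\setminus\partial^*E)=0 .
\end{equation}

\subsection{Nested level surfaces}

We show that one regular surface forces its neighbors in a nested family to be regular. We begin with a strong maximum principle. Results of this type are classical \cite{SW,DPM}, and we include the proof for completeness. Let $H:=\{x_d>0\}$.

\begin{lemma}\label{lemmax}
Let $G$ be calibrated in $\R^d$ by a divergence-free field $z$. If $0\in\partial G$, and $G\subset H$ or $G\supset H$, then $G=H$ in a neighborhood of $0$.
\end{lemma}

\begin{proof}
Passing to complements changes $F$ into $F(-\,\cdot)$, so it is enough to treat sets contained in a half-space. Let $G\subset H$.

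We first show that $\partial H\subset\partial G$. Otherwise $|G\cap B_{2\delta}(y)|=0$ for some $y\in\partial H$ and $\delta>0$. Take $R>|y|$, and on the annulus $A:=\{\delta<|x'-y'|<R\}$, which contains $0$, let
\[
\varphi(x'):=t\big(e^{-k|x'-y'|^2}-e^{-kR^2}\big),\qquad X(x):=\nabla F(-\nabla\varphi(x'),1).
\]
For $k$ large and then $t>0$ small, we have $\varphi<\delta$ and $\Div X<0$ in $A\times\R$. We may also assume that the graph $\Gamma$ of $\varphi$ meets $\partial^*G$ in an $\HH$-negligible set. Let $V:=\{x'\in A,\ x_d<\varphi(x')\}$. The set $G\cap V$ is bounded, and its reduced boundary consists, up to a negligible set, of $\partial^*G\cap V$ and $G\cap\Gamma$. If $\nu_\Gamma$ is the upward normal to $\Gamma$, the divergence theorem and the inclusion $X\in W$ give
\[
\int_{G\cap\Gamma}F(\nu_\Gamma)\,d\HH\ \le\ \int_{\partial^*G\cap V}F(\nu^G)\,d\HH+\int_{G\cap V}\Div X\,dx .
\]
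Comparing $G$ with $G\setminus V$, we deduce that $|G\cap V|=0$. This is impossible, as $V$ is a neighborhood of $0\in\partial G$.

Therefore almost every point of $\partial H$ belongs to $\partial^*G$, with normal $e_d$. The set $G':=G\cup H^c$ then satisfies $|D\chi_{G'}|(\partial H)=0$ and $F(D\chi_G)=F(D\chi_{G'})+F(D\chi_H)$. Since the pairing is linear, $z$ calibrates $G'$. The complement of $G'$ is contained in $H$. If $0$ belonged to $\partial G'$, the first part would give $\partial H\subset\partial G'$, in contradiction with $|D\chi_{G'}|(\partial H)=0$. Thus $G'$ contains a neighborhood of $0$.
\end{proof}

The use of the Harnack inequality in the next lemma follows Solomon \cite{Solomon}.

\begin{lemma}\label{lemnest}
For each $j$, let $\mathcal E_j$ be a family of sets which is totally ordered by inclusion and calibrated by a field $z_j$, with $g_j$ bounded in $C^{0,1}$. Assume that $E_j\in\mathcal E_j$ converge to a set $E$ with $0\in\partial^*E$ and $\nu^E(0)=e_d$.

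Then there are $0<4\delta<\sigma$ and $C$ such that, for large $j$, every $G\in\mathcal E_j$ with $\partial G\cap B_\delta\ne\emptyset$ coincides in $D_\sigma\times(-\sigma,\sigma)$ with the epigraph of a function $f_G$, with $|f_G|\le\sigma/2$ and $\|f_G\|_{C^{2,\alpha}}\le C$. Any two such sets $G,G'\in\mathcal E_j$ satisfy
\begin{equation}\label{harnack}
\sup_{D_{\sigma/2}}\big(|f_G-f_{G'}|+|\nabla f_G-\nabla f_{G'}|\big)\ \le\ C\inf_{D_{\sigma/2}}|f_G-f_{G'}| .
\end{equation}
In particular, $|\nu^G(x)-\nu^{G'}(y)|\le C|x-y|$ for $x\in\partial G\cap B_\delta$ and $y\in\partial G'\cap B_\delta$.
\end{lemma}

\begin{proof}
If the first assertion is false, there are $j_i\to\infty$ and $G_i\in\mathcal E_{j_i}$ for which it fails with $\sigma=1/i$, $\delta=1/i^2$ and $C=i$. A subsequence of $G_i$ converges to a calibrated set $G$ with $0\in\partial G$, which either contains $E$ or is contained in $E$. Lemma~\ref{lemmax} applies to any blow-up of $G$ at $0$, so that $0\in\partial^*G$ and $\nu^G(0)=e_d$. Proposition~\ref{epsreg}, applied to $G_i\to G$, now contradicts the choice of $G_i$.

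Each $f_G$ solves the Euler--Lagrange equation
\[
\sum_{i<d}\partial_i\big[(\partial_iF)(-\nabla f_G,1)\big]=-g_j(x',f_G)\qquad\text{in }D_\sigma .
\]
The difference $w=f_G-f_{G'}$ has a sign and solves an equation $\Div(a\nabla w)+bw=0$. Here $a$ is uniformly elliptic and bounded in $C^{1,\alpha}$, and $|b|\le\Lip(g_j)$. The Harnack inequality and the interior gradient estimate give \eqref{harnack}. The last assertion follows, because $|f_G(x')-f_{G'}(x')|\le C|x-y|$.
\end{proof}

\subsection{A calibration in a Sobolev space}

The level surfaces of $u$ may leave gaps between them. We shall replace them by the vertical translates of a graph, which fill a cylinder of $\R^{d+1}$, as in the elliptic regularization of the mean curvature flow \cite{Ilmanen}. Let $f(p):=\tF(p,-1)$, and consider a solution $v\in C^{2,\alpha}_{loc}(B_1)$ of
\begin{equation}\label{mse}
\Div\nabla f(\nabla v)=\gamma\quad\text{in }B_1,\qquad\|\gamma\|_{C^{0,1}}\le1 .
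\end{equation}
The inward normal to the subgraph of $v$ is $\nu_v:=(\nabla v,-1)/\sqrt{1+|\nabla v|^2}$, which we regard as a function of $x\in B_1$. As in \cite{CN} we introduce a regularity scale,
\[
\rho(x):=\sup\big\{r\le1-|x|:\ |\nabla\nu_v|\le1/r\ \text{ in }B_r(x)\big\}.
\]
The function $\rho$ is positive and $1$-Lipschitz, and $|\nabla\nu_v|\le1/\rho$.

\begin{theorem}\label{thGraph}
There are $\e>0$ and $C$, depending only on $d$ and $\tF$, such that every solution of \eqref{mse} satisfies
\[
\int_{B_{1/2}}|\nabla\nu_v|^{2+\e}\,dx\ \le\ \int_{B_{1/2}}\rho^{-2-\e}\,dx\ \le\ C .
\]
\end{theorem}

\begin{proof}
The field $X(x,t):=\nabla\tF(\nu_v(x))$ has divergence $\gamma$. It calibrates, in $B_1\times\R$, the nested family of the subgraphs $\{t<v(x)+s\}$, $s\in\R$, whose boundaries we call leaves. The first $d$ components of $X$ form the field $\zeta:=\nabla f(\nabla v)$. Let $A(x)$ be the second fundamental form of the leaves above $x$. It controls only the derivatives of $\nu_v$ along the leaves, and the point is to recover the transversal derivative where the graph is steep.

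\smallskip
{\it Step 1. If $B_{2s}(x)\subset B_1$, then}
\begin{equation}\label{curv}
\int_{B_s(x)}|A|^2\,dy\ \le\ Cs^{d-2}.
\end{equation}
For the area functional, an estimate of this kind goes back to Miranda \cite{Miranda}. The matrix $DX=D^2\tF(\nu_v)D\nu_v$ has range in $\nu_v^\perp$. Its restriction to $\nu_v^\perp$ is, up to sign, $MA$, where $M:=D^2\tF(\nu_v)|_{\nu_v^\perp}\ge cI$. Since $X$ does not depend on $t$,
\[
\tr\big((D\zeta)^2\big)=\tr\big((DX)^2\big)=|M^{1/2}AM^{1/2}|^2\ge c^2|A|^2 .
\]
For every $C^1$ field $\zeta$ and every test function $\eta$ we have
\[
\int\eta\,\big[\tr((D\zeta)^2)-(\Div\zeta)^2\big]\,dy=\int\big[D^2\eta(\zeta,\zeta)+2(\Div\zeta)\,\zeta\cdot\nabla\eta\big]\,dy ,
\]
as one sees by expanding $\partial_i\partial_j(\zeta_i\zeta_j)$ for smooth fields. Since $\zeta$ and $\Div\zeta$ are bounded, a standard cut-off function gives \eqref{curv}.

\smallskip
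{\it Step 2. There is $\theta=\theta(d,\tF)\in(0,1)$ such that, if $B_r(x)\subset B_1$ and $\rho(x)\le\theta r$, then}
\begin{equation}\label{quantum}
\int_{B_r(x)\cap\{\rho\ge\theta r\}}|A|^2\,dy\ \ge\ \theta r^{d-2}.
\end{equation}
Suppose that this fails for $\theta=1/j$, for every $j$. Rescaling $B_r(x)$ to $B_1$, we obtain solutions $v_j$ of equations of the form \eqref{mse}, with $v_j(0)=0$. The rescaled functions $\rho_j$ and $A_j$ satisfy
\begin{equation}\label{contra}
\rho_j(0)\to0,\qquad\int_{B_1\cap\{\rho_j\ge1/j\}}|A_j|^2\,dy\to0 .
\end{equation}
We now use the previous results in dimension $d+1$. Along a subsequence, the subgraphs $G_j$ of $v_j$ converge in the unit ball $\mathbf B$ of $\R^{d+1}$ to a calibrated set $G$, with $0\in\partial G$. The divergence of its calibration is Lipschitz.

Let $q=(y,t)\in\partial^*G\cap\mathbf B$. The leaves fill a neighborhood of $q$, so by Lemma~\ref{lemnest} the maps $\nu_{v_j}$ are uniformly Lipschitz near $y$. Thus
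\begin{equation}\label{rhobelow}
\rho_j\ge c(q)>0\quad\text{in a fixed neighborhood of $y$, for $j$ large.}
\end{equation}
By \eqref{contra} there are points $y_j\to y$ with $A_j(y_j)\to0$. Near $q$, the leaf through $(y_j,t)$ and the leaf $\partial G_j$ are graphs over the tangent plane of $G$ at $q$, bounded in $C^{2,\alpha}$. By \eqref{harnack} their difference tends to zero uniformly, hence in $C^2$. It follows that the second fundamental form of $\partial G$ vanishes at $q$.

So $\partial G$ is a piece of a hyperplane near each point of $\partial^*G$. Let $P$ be the intersection of one of these hyperplanes with $\mathbf B$. By \eqref{weakASS} the relatively closed set $\Sigma:=\partial G\setminus\partial^*G$ is $\H^{d-1}$-negligible, and therefore $P\setminus\Sigma$ is connected. The points of $P\setminus\Sigma$ near which $\partial G$ coincides with $P$ form a nonempty, open and closed subset of it. Hence $P\subset\partial G$. Two different sections $P,P'$ are disjoint, for otherwise $P\cap P'$ would be a $(d-1)$-dimensional subset of $\Sigma$. Since $G$ has locally finite perimeter, only finitely many sections meet a given compact subset of $\mathbf B$. Their union is dense in $\partial G$, so it is all of $\partial G\cap\mathbf B$. In particular $0\in\partial^*G$, and \eqref{rhobelow} with $q=0$ contradicts \eqref{contra}.

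\smallskip
{\it Step 3. Conclusion.} Let $B_{4s}(x)\subset B_1$ and $r=2^{-k}s$, $k\ge0$. Choose a maximal $r$-separated subset $\{x_i\}$ of $B_s(x)\cap\{\rho\le\theta r\}$. The balls $B_r(x_i)$ have bounded overlap, and $\rho\le2r$ on each of them. By \eqref{quantum},
\[
r^{-2}\,|B_s(x)\cap\{\rho\le\theta r\}|\ \le\ C\int_{B_{2s}(x)\cap\{\theta r\le\rho\le2r\}}|A|^2\,dy .
\]
As $k$ varies, the sets $\{\theta r\le\rho\le2r\}$ have bounded overlap. We sum over $k$ and use \eqref{curv}, which gives
\begin{equation}\label{morrey}
\int_{B_s(x)}\rho^{-2}\,dy\ \le\ Cs^{d-2}.
\end{equation}
This implies the reverse H\"older inequality
\[
\frac1{|B_s|}\int_{B_s(x)}\rho^{-2}\,dy\ \le\ C\Big(\frac1{|B_s|}\int_{B_s(x)}\rho^{-1}\,dy\Big)^2 .
\]
Indeed, if $\rho(x)\le2s$ then $\rho\le3s$ in $B_s(x)$ and we apply \eqref{morrey}. If $\rho(x)>2s$, then $\rho(x)/2\le\rho\le2\rho(x)$ in $B_s(x)$. Gehring's lemma \cite[Chapter~6]{Giusti}, together with \eqref{morrey}, concludes the proof.
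\end{proof}

\begin{theorem}\label{thSob}
Let $z$ calibrate $u$, with $g$ locally Lipschitz, and let $\e=\e(d,F)$ be given by Theorem~\ref{thGraph}. Every $x_0\in\Om$ is the center of a ball $B$ in which $u$ has a calibration
\[
\zeta\in W^{1,2+\e}(B;\R^d),\qquad-\Div\zeta=g .
\]
Moreover $\zeta$ is locally Lipschitz outside a relatively closed set $Z\subset B$ with $\dim Z\le d-2-\e$.
\end{theorem}

\begin{proof}
After a translation and a dilation we may assume that $x_0=0$ and $B_2\subset\subset\Om$, and that $|g|\le\kappa$ and $\Lip(g)\le\kappa$ in $B_2$. The constant $\kappa=\kappa(d,\tF)\le1/4$ will be fixed below.

\smallskip
{\it Step 1. An auxiliary Dirichlet problem.} Given $\varphi\in C^\infty(\overline B_1)$ and a small $\delta>0$, we solve
\begin{equation}\label{dir}
\Div\nabla f(\nabla v)=\delta v-g\ \text{ in }B_1,\qquad v=\varphi\ \text{ on }\partial B_1 .
\end{equation}
By the Leray--Schauder theory \cite[Theorem 13.8]{GT}, a solution in $C^{2,\alpha}(\overline B_1)$ exists if we have a uniform $C^1$ bound for the problems in which the right-hand side and the boundary datum are multiplied by $\sigma\in[0,1]$.

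Since $d\ge2$, the ellipticity of $\tF$ gives $\tr D^2f(p)\ge c_1/(1+|p|)$, while $|D^2f(p)|\le C/(1+|p|)$. For $M=M(\varphi)$ large, the functions $\varphi_\pm:=\sigma\varphi\pm M(1-|x|^2)$ thus satisfy
\[
\mp\,\Div\nabla f(\nabla\varphi_\pm)\ \ge\ \frac{2c_1M-C|D^2\varphi|}{1+|\nabla\varphi|+2M}\ \ge\ \frac{c_1}2 .
\]
We fix $\kappa\le c_1/4$, set $L:=\|\varphi\|_{C^1}+2M$, and assume $\delta L\le\kappa$. Then $\varphi_+$ is a supersolution and $\varphi_-$ is a subsolution, so that $\varphi_-\le v\le\varphi_+$. Hence $|v|\le L$ in $B_1$ and $|\nabla v|\le L$ on $\partial B_1$. For a unit vector $e$, the derivative $w=\partial_ev$ is a weak solution of
\[
\Div(D^2f(\nabla v)\nabla w)=\sigma(\delta w-\partial_eg).
\]
The maximum principle gives $|\nabla v|\le\max\{L,\kappa/\delta\}=\kappa/\delta$. So \eqref{dir} is solvable, and $\|\delta v-g\|_{C^{0,1}}\le4\kappa\le1$. In particular Theorem~\ref{thGraph} applies to $v$.

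\smallskip
{\it Step 2. The limit field calibrates $u$.} Let $u_j$ be mollifications of $u$. Let $v_j$ solve \eqref{dir} with $\varphi=ju_j$ and with $\delta=\delta_j$ so small that, in addition, $\delta_j(1+L)^2\le1/j$. Set $\zeta_j:=\nabla f(\nabla v_j)$. Since $\zeta_j\cdot p\le\tF(p,0)=F(p)$ for all $p$, we have $\zeta_j\in W$. Moreover $\Div\zeta_j\to-g$ uniformly. By the convexity of $f$,
\[
\zeta_j\cdot\nabla v_j\ \ge\ f(\nabla v_j)-f(0)\ \ge\ F(\nabla v_j)-C\ \ge\ z\cdot\nabla v_j-C .
\]
As $\Div(\zeta_j-z)=\delta_jv_j$ and $v_j=ju_j$ on $\partial B_1$, it follows that
\[
j\int_{B_1}(\zeta_j-z)\cdot\nabla u_j\,dx=\int_{B_1}(\zeta_j-z)\cdot\nabla v_j\,dx+\delta_j\int_{B_1}v_j(v_j-ju_j)\,dx\ \ge\ -C .
\]
The nonnegative functions $F(\nabla u_j)-z\cdot\nabla u_j$ converge to $F(Du)-[z,Du]=0$ as distributions in $B_2$, and hence in $L^1(B_1)$. By the last inequality, the nonnegative functions $F(\nabla u_j)-\zeta_j\cdot\nabla u_j$ also tend to zero in $L^1(B_1)$. Let $\zeta$ be the weak-$*$ limit of a subsequence of $\zeta_j$. For $\psi\in C_c^\infty(B_1)$,
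\[
\int\psi\,F(Du)=\lim_j\int\psi\,\zeta_j\cdot\nabla u_j\,dx=-\lim_j\int u_j(\psi\,\Div\zeta_j+\zeta_j\cdot\nabla\psi)\,dx=\int\psi\,[\zeta,Du].
\]
Thus $\zeta$ calibrates $u$ in $B_1$, and $-\Div\zeta=g$.

\smallskip
{\it Step 3. Regularity.} Let $B:=B_{1/2}$ and let $\rho_j$ be the regularity scale of $v_j$. Since $|D\zeta_j|\le C/\rho_j$, Theorem~\ref{thGraph} gives $\zeta\in W^{1,2+\e}(B)$. Along a subsequence, $\rho_j$ converges uniformly to a $1$-Lipschitz function $\rho_\infty$, and $\zeta$ is locally Lipschitz outside $Z:=B\cap\{\rho_\infty=0\}$. We have $\rho_\infty\le\dist(\cdot,Z)$, so by Fatou's lemma
\[
|B\cap\{\dist(\cdot,Z)<r\}|\ \le\ r^{2+\e}\int_B\rho_\infty^{-2-\e}\,dx\ \le\ Cr^{2+\e}.
\]
This gives the bound on the dimension of $Z$.
\end{proof}

\begin{corollary}\label{corSing}
Let $u$ have a calibration with locally Lipschitz divergence. Then the union of the sets $\partial E\setminus\partial^*E$, over all the level sets $E$ of $u$, has dimension at most $d-2-\e$.
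\end{corollary}

\begin{proof}
We apply Proposition~\ref{known}(a) and (d) to $\zeta$. They show that the part of this union which lies in $B$ is contained in $Z$.
\end{proof}

\begin{remark}\rm
For the same reason $Z$ cannot be empty in general when $d\ge4$, as the minimizing cone of Morgan \cite{Morgan} shows.
\end{remark}

\subsection{Lebesgue points on the support of $Du$}

We return to an arbitrary calibration. The idea is that its difference with the field of Theorem~\ref{thSob} satisfies a Hardy inequality with respect to $S$.

\begin{theorem}\label{thSupp}
Let $z$ calibrate $u$, with $g$ locally Lipschitz. Then
\[
\H^{d-2}(N_z\cap S)=0 .
\]
Consequently, for $\H^{d-2}$-a.e.\ $x\in S$, every level set $E$ with $x\in\partial E$ is of class $C^{2,\alpha}$ near $x$, and \eqref{point} holds.
\end{theorem}

\begin{proof}
Let $B$, $\zeta$ and $Z$ be as in Theorem~\ref{thSob}. Since $\H^{d-2}(Z)=0$, it is enough to work near a point of $(S\cap B)\setminus Z$, which we take as the origin. Let $\zeta$ be Lipschitz in $B_{2R}\subset\subset B$. By Proposition~\ref{known}(d), for every level set $G$ we have $\partial G\cap B_{2R}\subset\partial^*G$, and $\zeta=\nabla F(\nu^G)$ on this set. Applying the same statement to $z$, we get
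\begin{equation}\label{onS}
z=\zeta\quad\text{a.e.\ in }S\cap B_{2R}.
\end{equation}

If $y\in B_R$ and $\dist(y,\partial G)<s$, then $\HH(\partial G\cap B_{2s}(y))\ge cs^{d-1}$, and $|\nabla F(\nu^G)-\zeta(y)|\le Cs$ on this part of $\partial G$. Using \eqref{trans} with $r=2s$ and Fubini's theorem, we obtain for small $s$
\begin{equation}\label{layer}
\int_{B_R\cap\{\dist(\cdot,\partial G)<s\}}|z-\zeta|^2\,dy\ \le\ Cs^3,
\end{equation}
uniformly in $G$.

Let $E$ be a level set with $0\in\partial E$, and choose coordinates such that $\nu^E(0)=e_d$. We apply Lemma~\ref{lemnest}, taking for each $\mathcal E_j$ the family of all level sets. Let
\[
T:=\{t\in[-\delta/2,\delta/2]:\ (0,t)\in S\}.
\]
This set is compact. By \eqref{harnack}, each $t\in T$ determines exactly one of the functions $f_G$ on $D_{\sigma/2}$, which we call $f_t$, through the condition $f_t(0)=t$. Moreover
\[
C^{-1}(t-t')\le f_t-f_{t'}\le C(t-t')\qquad\text{for }t>t' .
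\]
If $\delta'<R$ is small enough, $S$ coincides in $B_{2\delta'}$ with the union of the graphs of the $f_t$, $t\in T$.

Let $y\in B_{\delta'}$ with $0<\dist(y,S)<r\le\delta'$. The vertical line through $y$ meets the graphs in an increasing bi-Lipschitz image of $T$, and it meets one of them within distance $Cr$ of $y$. The point $y$ lies in a complementary interval of this image, which corresponds to a connected component $I$ of $\R\setminus T$. Therefore $y$ is within distance $C\min\{r,|I|\}$ of the graph of $f_t$, for some endpoint $t$ of $I$. By \eqref{layer}, for $r$ less than some $r_0>0$,
\[
\int_{B_{\delta'}\cap\{0<\dist(\cdot,S)<r\}}|z-\zeta|^2\,dy\ \le\ C\sum_I\min\{r,|I|\}^3 .
\]
We multiply by $r^{-3}$ and integrate over $(0,r_0)$. Each of the two unbounded components contributes $Cr_0$. A bounded component contributes at most $C|I|$, and the sum of these lengths is at most $\delta$. Hence
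\begin{equation}\label{hardy}
\int_{B_{\delta'}\setminus S}\frac{|z-\zeta|^2}{\dist(y,S)^2}\,dy\ <\ \infty .
\end{equation}

Let $\phi\in L^1(B_{\delta'})$ be the integrand of \eqref{hardy}, extended by zero on $S$. For $x\in S\cap B_{\delta'}$ and small $r$, \eqref{onS} gives
\[
r^{-d}\int_{B_r(x)}|z-\zeta|^2\,dy\ \le\ r^{2-d}\int_{B_r(x)}\phi\,dy .
\]
Since $\phi$ is integrable, the right-hand side tends to zero for $\H^{d-2}$-a.e.\ $x$ \cite[Section 2.4.3]{EG}. As $\zeta$ is continuous, these points are Lebesgue points of $z$. The last assertion follows from Propositions~\ref{known}(d) and~\ref{epsreg}.
\end{proof}

\subsection{Counterexamples}

We show that Theorems~\ref{thOne} and~\ref{thSupp} are optimal, even when the level surfaces are parallel hyperplanes.

\begin{theorem}\label{thEx}
Let $d\ge4$, let $F$ be any anisotropy, and let $\Om=D_1\times(-1,1)$, $E=\{x_d>0\}$.
\begin{enumerate}
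\item[(i)] If the gauge $h$ does not satisfy \eqref{test}, then $E$ has a divergence-free calibration $z$ with $\H^h(N_z\cap\partial E)=\infty$.
\item[(ii)] If $d\le p\le\infty$, then $E$ has a calibration $z$ with $\Div z\in L^p(\Om)$ and $\H^{d-2+1/p}(N_z\cap\partial E)=\infty$.
\item[(iii)] If $h$ is a gauge with $h(r)/r^{d-2}\to\infty$ as $r\to0$, there is a nondecreasing function $u=u(x_d)$ with a divergence-free calibration $z$ such that $\H^h(N_z\cap S)=\infty$.
\end{enumerate}
\end{theorem}

The building block of the proof is a field of the kind found in \cite{LS}. We truncate it and repeat it periodically, with the critical spacing familiar from perforated domains \cite{CM}.

\begin{proof}
{\it Step 1. One layer.} Let $n:=d-1\ge3$. Given a small $\theta>0$, define $L\ge2$ by $\theta=n(1+L)^{-n}$. Let $m:\R^n\to\R^n$ be the $2L\Z^n$-periodic Lipschitz field given on $[-L,L]^n$ by
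\[
m(y):=y\,\big[(1+|y|)^{-n}-(1+L)^{-n}\big]_+ ,
\]
and let $\mu:=\Div m+\theta$. In the cube we have $\mu=n(1+|y|)^{-n-1}$ for $|y|<L$, and $\mu=\theta$ elsewhere. Since $2n-2\ge n+1$,
\begin{equation}\label{riccati}
|m|^2\le\mu\le n,\qquad\mu\ge2^{-n-1}\ \text{ for }|y|\le1 .
\end{equation}
Fix $b\in C_c^\infty((\frac14,1);[0,1])$ with $b=1$ on $[\frac12,\frac34]$; it satisfies $|b'|^2\le Cb$. Given $r>0$, $a\in\R$ and $\tau\in\R^n$, we write $y=(x'-\tau)/r$ and $s=(x_d-a)/r$, and we define
\[
\xi(x):=\kappa\,\big(b'(s)\,m(y),\ -b(s)\mu(y)\big).
\]
In the case $\theta=r^2$ we also define
\[
\xi^0(x):=\kappa\,\Big(b'(s)\Big[m(y)+\frac{2r}{n}x'\Big],\ -b(s)\big[\mu(y)+r^2\big]\Big).
\]
Both fields are supported in the layer $\{a<x_d<a+r\}$, and a direct computation gives
\begin{equation}\label{divxi}
\Div\xi=-\kappa\theta\,b'(s)/r,\qquad\Div\xi^0=0 .
\end{equation}
By \eqref{riccati} we have, in $\Om$, $|\xi|^2\le-C\kappa\xi_d$ and $|\xi^0|^2\le-C\kappa\xi^0_d$. We fix $\kappa=\kappa(d,F)>0$ so that \eqref{inball} applies to both.

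In each example, $z$ will be the sum of $\nabla F(e_d)$ and of countably many such fields. Their layers will be disjoint, and $u$ will be constant on each of them. Then $z\in W$. Each field has zero pairing with $Du$, and so has their sum, by dominated convergence, provided the divergences are summable in $L^1$. Thus $z$ calibrates $u$.

Let $\ell:=2Lr$, so that $\ell^n$ is comparable to $r^n/\theta$. We call \emph{centers} of the layer the points $(q,a)$ with $q\in\tau+\ell\Z^n$. Consider the cylinder $\{|x'-q|<r,\ 0<s<1\}$. In it we have $z=\nabla F(e_d)$ for $s<\frac14$, whereas $|z-\nabla F(e_d)|\ge2^{-n-1}\kappa$ for $\frac12<s<\frac34$. Therefore:
\begin{quote}
$(*)$\quad if $x\in\Om$ is within distance $Cr_k$ of a center of a layer of thickness $r_k$, for a sequence $r_k\to0$, then $x\in N_z$.
\end{quote}

\smallskip
{\it Step 2. Proof of (i) and (ii).} We use the layers with $a=r=r_k:=2^{-k}$, for all large $k$. For (i) we take the fields $\xi^0$, with $\theta_k=r_k^2$. For (ii) we take the fields $\xi$ with $\theta_k=r_k^{1-1/p}/k$, and we set $h(r):=r^{d-2+1/p}$. By \eqref{divxi} the divergence of the $k$-th field then has $L^p$ norm at most $C/k$, so that $\Div z\in L^p(\Om)$. In both cases $h(r)/r^n\to\infty$ as $r\to0$, and
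\[
\sum_k\frac{h(r_k)}{\ell_k^n}\ \ge\ c\sum_k\frac{\theta_k\,h(r_k)}{r_k^n}\ =\ \infty .
\]

Choose the shifts $\tau_k$ independently and uniformly in $[0,\ell_k]^n$. A given point of $\R^n$ is within distance $h(r_k)^{1/n}$ of $\tau_k+\ell_k\Z^n$ with probability at least $c\min\{1,h(r_k)/\ell_k^n\}$. By the second Borel--Cantelli lemma and Fubini's theorem, we can fix the shifts so that almost every point of $\R^n$ has this property for infinitely many $k$.

We now use the mass transference principle of Beresnevich and Velani \cite{BV}. It states that if $h(r)/r^n$ is monotone, $s_i\to0$, and $\limsup_iB(q_i,h(s_i)^{1/n})$ has full Lebesgue measure in $\R^n$, then
\[
\H^h\big(D\cap\limsup_iB(q_i,s_i)\big)=\H^h(D)\qquad\text{for every ball }D\subset\R^n.
\]
We apply it to the balls $B(q,r_k)$ with $q\in\tau_k+\ell_k\Z^n$ and $|q|\le k$. Since $\H^h(D)=\infty$, the conclusion follows from $(*)$.

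\smallskip
{\it Step 3. Proof of (iii).} We use the fields $\xi^0$ with $\tau=0$, and a rapidly decreasing sequence $r_k$. Here $\ell_k^n$ is comparable to $r_k^{d-3}$. Let $r_0:=1/(2d)$, $A_0:=[0,r_0]^n$ and $T_0:=[0,r_0]$. Inductively, $A_k$ is the union of the cubes $q+[0,r_k]^n$, $q\in\ell_k\Z^n$, which are contained in $A_{k-1}$. The set $T_k$ is the union of the intervals $[a-r_k,a]$, over those $a\in3r_k\Z$ for which $[a-r_k,a+r_k]\subset T_{k-1}$. For each such $a$ we put a layer on $(a,a+r_k)\subset T_{k-1}\setminus T_k$.

These layers are disjoint and do not meet $T:=\bigcap_kT_k$. Let $u(x_d)$ be the distribution function of a probability measure with support $T$. By $(*)$, the compact set $K:=\bigcap_k(A_k\times T_k)$ is contained in $N_z\cap S$.

Let $\lambda$ be the probability measure on $K$ obtained by dividing the mass of each cube of $A_{k-1}\times T_{k-1}$ equally among the cubes of the next generation which it contains. Let $m_k$ be the largest mass of a cube of generation $k$, and $M_k:=m_kr_k^{-d}$. If $r_k$ is small enough, then
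\[
m_k\le CM_{k-1}\ell_k^nr_k\le CM_{k-1}r_k^{d-2}.
\]
A ball of radius $t\in[r_k,r_{k-1}]$ meets at most $C(1+t/\ell_k)^nt/r_k$ cubes of generation $k$, so that
\begin{equation}\label{frost}
\lambda(B_t(x))\ \le\ CM_{k-1}\big(r_k^{d-3}t+t^d\big).
\end{equation}
Since $d\ge4$ and $t^{d-2}/h(t)\to0$ as $t\to0$, we have
\[
\sup_{r\le t\le1}\frac{r^{d-3}t}{h(t)}=\sup_{r\le t\le1}\Big(\frac rt\Big)^{d-3}\frac{t^{d-2}}{h(t)}\ \longrightarrow\ 0\qquad\text{as }r\to0 .
\]
We can therefore choose $r_k$ so small that $M_{k-1}r_k^{d-3}t\le h(t)/k$ for all $t\in[r_k,1]$. In particular $m_k\le Ch(r_k)/k$. As $h(t)/t^d$ is nonincreasing, for $k\ge2$ and $t\le r_{k-1}$ we also have $M_{k-1}t^d\le Ch(t)/(k-1)$. By \eqref{frost}, $\lambda(B_t(x))=o(h(t))$ as $t\to0$, uniformly in $x$. The mass distribution principle gives $\H^h(K)=\infty$.
\end{proof}

\end{document}
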